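\documentclass{amsart}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Aut}{Aut}

\allowdisplaybreaks[1]

\begin{document}

\title{The shortest vector of a random lattice and Voronoi's cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H06; 11H55; 60D05}
\begin{abstract}
We determine the exact distribution of the length of the shortest vector of a Haar random lattice in $\br^3$. In every dimension $n$ we prove that the distribution function is a polynomial on $[0,1]$, whose coefficients are analytically continued moments of the distributions in dimensions less than $n$. As an application we obtain the limit laws of the smallest solution of a linear congruence in three variables and of the smallest irrational integer of a quartic field.
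\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

In order to give averages over lattices a precise meaning, Siegel \cite{SieMea} equipped the space $SL_n(\br)/SL_n(\bz)$ of lattices $L\subset\br^n$ of covolume one with its invariant probability measure $\bp$. The most basic random variable on this space is the Euclidean length $\lambda_1(L)$ of a shortest non-zero vector. We work with
\[ V(L)=\lambda_1(L)^n,\]
which is a constant multiple of the density of the sphere packing defined by $L$. Its law is encoded by either of the functions
\[ S_n(t)=\bp(V\geq t),\qquad \mu_n(s)=\be(V^s),\qquad t>0,\quad \mathrm{Re}\,s>0.\]

The probability that a random lattice avoids a given set, of which $S_n$ is the simplest case, is the limit law in many problems. These include small solutions of linear congruences \cite{GMaEqu,SVeSma}; free paths in the periodic Lorentz gas \cite{MStPer}; directions of lattice points \cite{StrPro}; and the geometry of rings of integers \cite{BHaEqu}.

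In dimension two the law of $V$ can be read off from the modular fundamental domain, see \cite{STsRan}. There $V=1/y$ and $\bp=3\,dxdy/\pi y^2$, so that
\begin{equation} \label{eq:plane}
\mu_2(s)=\frac{6}{\pi(s+1)}\int_0^{\pi/6}\frac{d\theta}{\cos^s\theta}.
\end{equation}
Complex and quaternionic lattices of rank two are treated in \cite{FZhVol}. As $n\to\infty$ the short vectors are approximated by a Poisson process \cite{RogNum,SchMea,SodPoi,KimDis,KlaPoi}. For fixed $n\geq3$ much less is known. Str\"ombergsson \cite{StrPro} found the order of magnitude of the probability of avoiding various large convex sets, and Marklof and Str\"ombergsson \cite{MStPer} gave exact formulae for sufficiently small cylinders in $\br^3$. Forrester \cite{ForVol} studied the law of $\lambda_1$ in dimension three by sampling, and identified its leading term at zero. Reduction theory expresses $S_n$ as the volume of a semialgebraic set, but as far as we know this volume has not been evaluated for any $n\geq3$. In this paper we evaluate it for $n=3$, and describe its structure for all $n$.

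For $0<\theta<\pi/2$ and $a\in\{\frac12,1\}$ consider the elliptic integral
\[ J_a(\theta)=\int_0^a\frac{4y^2\sin\theta\cos\theta\;dy}{\big(4y^2(1-y^2)-\cos^2\theta\big)\sqrt{4y^2(1-y^2)^2-\cos^2\theta}}\]
where the integrand is taken to be zero unless the expression under the square root is positive. Write $u_+=\max(u,0)$ and put
\begin{equation} \label{eq:phi}
\varphi(\theta)=-\frac{\pi}{2}+\frac{3\pi}{2}\,\ind[\theta>\pi/6]+J_1(\theta)-3J_{1/2}(\theta)-3\arctan\Big(\tan\theta\sqrt{(9-16\cos^2\theta)_+}\Big).
\end{equation}

\begin{theorem} \label{th:main}
For a random lattice in $\br^3$, the variable $V=\lambda_1^3$ takes values in $(0,\sqrt2\,]$ and has the density
\begin{equation} \label{eq:density}
f(t)=\frac{1}{\zeta(3)}\left(\frac{2\pi}{3}-\frac{11}{6}\,t-\frac{8}{t}\int_0^{\pi/4}(t\cos\theta-1)_+^2\,\varphi(\theta)\,d\theta\right).
\end{equation}
Its moments are
\begin{equation} \label{eq:moments}
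\mu_3(s)=\frac{16}{\zeta(3)\,s(s+1)(s+2)}\int_0^{\pi/4}\frac{\varphi(\theta)}{\cos^s\theta}\,d\theta.
\end{equation}
\end{theorem}
New terms enter (\ref{eq:density}) at $t=1$, $2/\sqrt3$, $3\sqrt3/4$ and $4/3$. The elliptic integrals contribute only beyond $3\sqrt3/4$, which is the value of $V$ at the body-centred cubic lattice. Up to that point the density is an elementary function, written out in Section~\ref{sec:formulae}.

The density is linear on $(0,1]$. This is an instance of a general phenomenon, which links the laws in different dimensions. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Empty products are equal to 1.

\begin{theorem} \label{th:poly}
For every $n\geq1$ the function $\mu_n$ continues meromorphically to $\bc$, with at most simple poles at $-1,\dots,-(n-1)$ and no others. For $0<t\leq1$,
\begin{equation} \label{eq:poly}
S_n(t)=1-\frac1n\sum_{k=1}^{n-1}\frac{\xi(2)\cdots\xi(k)}{\xi(n-k+1)\cdots\xi(n)}\;\mu_k(-n)\,t^k.
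\end{equation}
The range is sharp: (\ref{eq:poly}) fails for every $t\in(1,2/\sqrt3\,]$.
\end{theorem}
Since $\mu_1=1$, formulae (\ref{eq:plane}) and (\ref{eq:moments}) give the coefficients of $t$, $t^2$ and $t^3$ in every dimension. In particular they give the whole polynomial for $n=4$, where the range $V\leq1$ has probability greater than $0.98$. For $t>1$ we prove a finite formula in every dimension, Proposition~\ref{th:exact}, but for $n\geq4$ we do not evaluate its terms.

Known equidistribution theorems transfer Theorem~\ref{th:main} to arithmetic. For a quartic field $K$ with discriminant $\Delta_K$, measure the size of its smallest irrational integer by
\[ r_K^2=\min_{\alpha\in\mathcal{O}_K\setminus\bz}\ \sum_{\iota:K\to\bc}\big|\iota(\alpha)-\tfrac14\mathrm{Tr}\,\alpha\big|^2.\]
\begin{corollary} \label{th:arith}
Each of the following converges in law to the distribution with density (\ref{eq:density}).
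\begin{enumerate}
\item The ratio $r^3/p$ as the prime $p$ tends to infinity, where $r$ is the least Euclidean length of a non-zero integer solution of $a_1x_1+a_2x_2+a_3x_3\equiv0\pmod p$ and $a$ is uniform in $\mathbb{F}_p^3\setminus\{0\}$.
\item The ratio $2r_K^3/|\Delta_K|^{1/2}$ as $X\to\infty$, where $K$ is uniform among the $S_4$-quartic fields of a given signature with $|\Delta_K|<X$.
\end{enumerate}
\end{corollary}

The proofs use inclusion-exclusion over short vectors, which goes back in this setting to Schmidt \cite{SchMea}. A sum over all sets of vectors involves infinitely many types of configuration. We sum only over those sets which are the minimal vectors of some quadratic form, and by a theorem of Voronoi these have finitely many types. The identity that allows this is a version, for the polyhedron of forms of minimum at least one, of the short inclusion-exclusion formulae for polyhedra due to Edelsbrunner \cite{EdeUni} and to Naiman and Wynn \cite{NWyAbs}. The contribution of a type is then found by placing it in $\br^d$ for every $d\geq n$ and solving a moment problem.

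Section~\ref{sec:random} recalls the integration formulae for random lattices. Section~\ref{sec:cells} defines Voronoi's cells, proves the inclusion-exclusion identity and lists the cells of rank three. Section~\ref{sec:proof} first treats arbitrary dimension, proving Theorem~\ref{th:poly}, and then proves Theorem~\ref{th:main} and its corollary. In Section~\ref{sec:spheres} we show that the values of $\varphi$ on $(\pi/4,\pi/2)$, which play no part in Theorem~\ref{th:main}, compute a cluster integral of the hard sphere gas. Explicit expressions are collected in Section~\ref{sec:formulae}.

\section{Random lattices} \label{sec:random}

\subsection{Mean value formulae}
Call a real $n\times k$ matrix $x$ {\em primitive} for $L$ if its columns form part of a basis of $L$. For $1\leq k<n$ and a Borel function $F\geq0$ on $\br^{n\times k}$, Siegel's formula \cite{SieMea,MRoSie} states that
\begin{equation} \label{eq:siegel}
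\be\sum_{x\ \mathrm{primitive}}F(x)=\frac{1}{\zeta(n-k+1)\cdots\zeta(n)}\int_{\br^{n\times k}}F(x)\,dx.
\end{equation}
For $k=n$ the primitive matrices are the bases of $L$, and the corresponding statement is
\begin{equation} \label{eq:unfold}
\int_0^\infty\Big(\be\sum_{x\ \mathrm{basis}}F(u^{1/n}x)\Big)u^{n-1}du=\frac{1}{\zeta(2)\cdots\zeta(n)}\int_{\br^{n\times n}}F(x)\,dx.
\end{equation}
This is the unfolding of Lebesgue measure along $GL_n(\br)\to GL_n(\br)/GL_n(\bz)$, with $u$ the covolume. The constant expresses the theorem of Minkowski and Siegel \cite{SieMea} that the part $|\det x|\leq1$ of a fundamental domain has Lebesgue measure $\zeta(2)\cdots\zeta(n)/n$.

\subsection{Gram matrices}
We identify quadratic forms on $\br^k$ with symmetric matrices, write $\pos_k$ for the cone of positive definite forms, and put $dQ=\prod_{i\leq j}dQ_{ij}$. For an integer $d\geq k$, Wishart's formula \cite[Section 2.1]{MuiAsp} is
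\begin{equation} \label{eq:wishart}
\int_{\br^{d\times k}}F(x^Tx)\,dx=c_k(d)\int_{\pos_k}F(Q)(\det Q)^{(d-k-1)/2}dQ,\qquad c_k(d)=\prod_{j=d-k+1}^{d}\frac{\pi^{j/2}}{\Gamma(j/2)}.
\end{equation}
The weight $(\det Q)^{(d-k-1)/2}$ is integrable on bounded subsets of $\pos_k$ for all complex $d$ with $\mathrm{Re}\,d>k-1$.

Let $\omega_d$ be the volume of the unit ball in $\br^d$ and let $A_d=\int_0^{\pi/2}\cos^d\theta\,d\theta$. We will use the standard relations
\begin{equation} \label{eq:wallis}
\frac{\pi^{d/2}}{\Gamma(d/2)}=\frac{d\,\omega_d}{2},\qquad \omega_d=2A_d\,\omega_{d-1}=\frac{2\pi}{d}\,\omega_{d-2},\qquad d\,A_dA_{d-1}=\frac{\pi}{2}.
\end{equation}

\section{Voronoi's cells} \label{sec:cells}

\subsection{Sets of minimal vectors}
For $Q\in\pos_n$ let $m(Q)$ be the minimum of $Q$ on $\bz^n\setminus\{0\}$, and let $\Min Q$ be the finite set where it is attained. The function $m$ is continuous and concave, and
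\begin{equation} \label{eq:semi}
\Min Q'\subset\Min Q\quad\text{for all $Q'$ sufficiently close to $Q$.}
\end{equation}
A {\em cell} of $\bz^n$ is a set of the form $\sigma=\Min Q$. Its {\em rank} is the dimension of its linear span. Let $p(\sigma)$ be the dimension of the span of the matrices $vv^T$, $v\in\sigma$. The cell is {\em perfect} if $p(\sigma)=n(n+1)/2$. Voronoi \cite{VorNou} proved that every cell is contained in a perfect cell, and that there are finitely many perfect cells modulo $GL_n(\bz)$. A reference for all of these facts is \cite{MarPer}.

Choose a set $\Sigma_k$ of representatives for the $GL_k(\bz)$-orbits of cells of rank $k$ in $\bz^k$. It is finite by Voronoi's theorem. Each $\sigma\in\Sigma_k$ has a finite stabiliser $\Aut\sigma\subset GL_k(\bz)$, and we put
\[ \epsilon_\sigma=\frac{(-1)^{p(\sigma)}}{|\Aut\sigma|},\qquad \|x\|_\sigma=\max_{v\in\sigma}|xv|\quad\text{for } x\in\br^{d\times k}.\]

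Cells make sense in any lattice $L$. They depend only on the group $L$, and not on its Euclidean structure.
\begin{lemma} \label{th:types}
The cells of rank $k$ in $L$ are the sets $x\sigma$, where $\sigma\in\Sigma_k$ and $x$ is a primitive $n\times k$ matrix. Each of them arises from exactly one $\sigma$ and exactly $|\Aut\sigma|$ matrices $x$.
\end{lemma}
\begin{proof}
Let $\tau\subset L$ be a finite set of rank $k$ and let $\Lambda$ be the intersection of $L$ with its span. If $\tau$ is a cell of $L$, then restricting the form shows that it is a cell of $\Lambda$. Conversely, write $L=\Lambda\oplus\Lambda'$. A form on $\Lambda$ keeps its set of minimal vectors when we take its orthogonal sum with a form on $\Lambda'$ of larger minimum. Finally, the primitive matrices whose columns span the same subspace as $\tau$ are the isomorphisms $\bz^k\to\Lambda$, on which $GL_k(\bz)$ acts simply transitively.
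\end{proof}

\subsection{An inclusion-exclusion identity}
For a relatively open convex set $C\subset\br^N$ put $\chi(C)=(-1)^{\dim C}$ if $C$ is non-empty, and $\chi(\emptyset)=0$. The additivity of this Euler characteristic is classical. We recall Hadwiger's sweeping argument.
\begin{lemma} \label{th:euler}
If finitely many relatively open convex sets $C_i$ satisfy $\sum a_i\ind_{C_i}=0$, then $\sum a_i\chi(C_i)=0$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $H_u$ be the hyperplane on which the last coordinate equals $u$, and put $g_i(u)=\chi(C_i\cap H_u)$. By induction $\sum a_ig_i=0$. If $C_i$ lies in one of these hyperplanes, then $g_i$ is $\chi(C_i)$ times the indicator function of a point. Otherwise it is $-\chi(C_i)$ times the indicator function of an open interval. Now apply the linear functional
\[ g\mapsto\sum_{u\in\br}\big(g(u)-g(u+)\big)-g(-\infty),\]
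which takes the value $1$ on a point and $-1$ on every open interval, bounded or not.
\end{proof}

\begin{proposition} \label{th:incl}
For every $Q\in\pos_n$,
\begin{equation} \label{eq:incl}
\ind[m(Q)\geq1]=1+\sum_{\sigma}(-1)^{p(\sigma)}\,\ind[Q(v)<1\text{ for all }v\in\sigma]
\end{equation}
where the sum is over all cells of $\bz^n$.
\end{proposition}
\begin{proof}
Call a cell {\em short} if $Q<1$ on it. There are finitely many short cells, and there are none if $m(Q)\geq1$. So assume that $m(Q)<1$, and put $N=n(n+1)/2$. For a cell $\sigma$ let
\[ F_\sigma=\{Q'\in\pos_n: m(Q')=1,\ \Min Q'=\sigma\}.\]
This set is non-empty and convex. By (\ref{eq:semi}) it is open in the affine space of forms equal to 1 on $\sigma$, which has dimension $N-p(\sigma)$. If $\sigma$ is short, then $Q$ does not lie in this affine space. Hence
\[ C_\sigma=\{u(Q'-Q):u>0,\ Q'\in F_\sigma\}\]
is a relatively open convex set of dimension $N-p(\sigma)+1$. By concavity of $m$, the set
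\[ C=\{u(Q'-Q):u>0,\ Q'\in\pos_n,\ m(Q')>1\}\]
is open, convex and non-empty. We claim that $C$ is the disjoint union of the $C_\sigma$ over short cells.

Suppose that $m(Q_1)>1$. The segment from $Q$ to $Q_1$ has an interior point $Q'$ with $m(Q')=1$. For $v\in\Min Q'$ we have $Q'(v)=1<Q_1(v)$, and therefore $Q(v)<1$. Thus $\Min Q'$ is short, and the sets $C_\sigma$ cover $C$.

Conversely, let $Q'\in F_\sigma$ with $\sigma$ short. Just beyond $Q'$ on the ray from $Q$, the forms exceed 1 on $\sigma$. By (\ref{eq:semi}) their minimum exceeds 1, so $C_\sigma\subset C$. At the points of the ray before $Q'$, the forms are less than 1 on $\sigma$. So $Q'$ is the first point of the ray at which $m=1$, and the ray determines $\sigma$. This proves the claim.

Lemma~\ref{th:euler} now gives $(-1)^N=\sum(-1)^{N-p(\sigma)+1}$, summed over short cells. Hence the right hand side of (\ref{eq:incl}) vanishes.
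\end{proof}

\subsection{Cells of rank three}
Up to equivalence there is one perfect cell in $\bz^3$, that of the face-centred cubic lattice. By a theorem of Gauss this lattice is, up to isometry, the only one at which $V$ attains its maximum $\sqrt2$. See \cite{MarPer} for both statements. The resulting list of cells is well known, and appears for example in \cite{SouCoh}.
\begin{lemma} \label{th:list}
We may take $\Sigma_3=\{\sigma_1,\dots,\sigma_5\}$, where
\begin{gather*}
\sigma_1=\pm\{e_1,e_2,e_3\},\qquad\sigma_2=\pm\{e_1,e_2,e_1-e_2,e_3\},\qquad\sigma_3=\pm\{e_2,e_1-e_2,e_3,e_1-e_3\},\\
\sigma_4=\sigma_3\cup\pm\{e_1\},\qquad\sigma_5=\sigma_4\cup\pm\{e_2-e_3\}.
\end{gather*}
The values of $48\epsilon_\sigma$ are $-1,\,2,\,1,\,-3,\,1$ respectively.
\end{lemma}
\begin{proof}
The perfect cell $\sigma_5$ consists of the edge vectors of the tetrahedron with vertices $0,e_1,e_2,e_3$. The values of a form on the six edges are linear coordinates on the space of forms. Increasing some of them slightly, we see from (\ref{eq:semi}) that every non-empty set of edges gives a cell, with $p(\sigma)$ equal to the number of edges. The cell has rank three when the edges connect all four vertices. Such a graph is a tree, a triangle with a pendant edge, a 4-cycle, or has five or six edges. The edges of a tree form a basis, and permutations of the vertices act through $GL_3(\bz)$. This leaves the five listed cells. They are inequivalent, since $\sigma_2$ contains three coplanar pairs and $\sigma_3$ does not.

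The group $\Aut\sigma_1$ consists of the 48 signed permutations. The group $\Aut\sigma_2$ is the product of the symmetry group of a hexagon with $\pm1$, of order 24. The cell $\sigma_3$ consists of $\pm$ four vectors whose only relation is that their sum vanishes, so its group is $\pm S_4$, of order 48. An automorphism of $\sigma_4$ preserves $\pm e_1$, the only pair lying in both triangles. Those that fix $e_1$ are the 8 permutations of $e_2,e_1-e_2,e_3,e_1-e_3$ which respect the division into two pairs with sum $e_1$, so the order is 16. Lastly, $\Aut\sigma_5$ is the isometry group of the face-centred cubic lattice, of order 48.
\end{proof}

\section{Proof of Theorem \ref{th:main}} \label{sec:proof}

We average (\ref{eq:incl}) over the space of lattices. A cell of rank $k<n$ contributes a multiple of $t^k$, while a cell of rank $n$ contributes a function that we can describe through its Mellin transform. This much works in any dimension and is done in Section~\ref{sec:poly}. In Section~\ref{sec:four} we invert the Mellin transform for $\sigma_1,\dots,\sigma_4$. The hardest cell $\sigma_5$ is not needed, because it contributes only where $S_3$ is already zero.

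\subsection{Polynomial behaviour} \label{sec:poly}
For $\sigma\in\Sigma_k$ and $\mathrm{Re}\,d>k-1$ define
\[ M_\sigma(d)=\int_{\{Q\in\pos_k\,:\,Q<1\text{ on }\sigma\}}(\det Q)^{(d-k-1)/2}dQ,\qquad M_k(d)=\sum_{\sigma\in\Sigma_k}\epsilon_\sigma M_\sigma(d).\]
The domain is bounded because $\sigma$ spans $\br^k$, so the integral converges. For integers $d\geq k$, (\ref{eq:wishart}) gives
\begin{equation} \label{eq:volume}
\mathrm{vol}\{x\in\br^{d\times k}:\|x\|_\sigma<1\}=c_k(d)M_\sigma(d).
\end{equation}
For $\sigma\in\Sigma_n$ let $N_\sigma(t)$ be the expected number of bases $x$ of $L$ with $\|x\|_\sigma^n<t$. It is a non-decreasing function of $t$.

\begin{proposition} \label{th:exact}
For all $n\geq1$ and $t>0$,
\begin{equation} \label{eq:exact}
S_n(t)=P_n(t)+\sum_{\sigma\in\Sigma_n}\epsilon_\sigma N_\sigma(t),\qquad P_n(t):=1+\sum_{k=1}^{n-1}\frac{M_k(n)\,t^k}{\xi(n-k+1)\cdots\xi(n)}.
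\end{equation}
Each $N_\sigma$ is finite, vanishes on $(0,1]$, and satisfies
\begin{equation} \label{eq:mellin}
\int_0^\infty N_\sigma(t)\,t^{-d-1}dt=\frac{M_\sigma(d)}{\xi(2)\cdots\xi(n)}\qquad\text{for real }d>n-1.
\end{equation}
\end{proposition}
\begin{proof}
Apply (\ref{eq:unfold}) to $F(x)=|\det x|^{d-n}\,\ind[\|x\|_\sigma<1]$. The left hand side is $\int_0^\infty N_\sigma(1/u)u^{d-1}du$. By (\ref{eq:wishart}) the integral on the right is $c_n(n)M_\sigma(d)$. The factor $j=1$ in $c_n(n)$ equals 1, so we obtain (\ref{eq:mellin}). Since $N_\sigma$ is monotone, it follows that it is finite. By Hadamard's inequality the lengths of $n$ independent vectors of $L$ have product at least 1, so $N_\sigma$ vanishes on $(0,1]$.

Next apply Proposition~\ref{th:incl} to the form $t^{-2/n}|\cdot|^2$ on $L$. By Lemma~\ref{th:types},
\[ \ind[V(L)\geq t]=1+\sum_{k=1}^n\ \sum_{\sigma\in\Sigma_k}\epsilon_\sigma\,\#\{x\in\br^{n\times k}\text{ primitive}:\|x\|_\sigma<t^{1/n}\}.\]
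For $k=n$ the count has expectation $N_\sigma(t)$. For $k<n$, by (\ref{eq:siegel}) and (\ref{eq:volume}), it has expectation
\[ \frac{t^kc_k(n)M_\sigma(n)}{\zeta(n-k+1)\cdots\zeta(n)}=\frac{t^kM_\sigma(n)}{\xi(n-k+1)\cdots\xi(n)}.\]
There are finitely many terms, so (\ref{eq:exact}) follows.
\end{proof}

The integral $M_k(d)$ has appeared twice, as a coefficient in dimension $d$ and as a Mellin transform in dimension $k$. Theorem~\ref{th:poly} comes from comparing the two.

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Write $P_n(t)=\sum_{k=0}^{n-1}a_{n,k}t^k$. For $\mathrm{Re}\,s>0$,
\[ \mu_n(s)=s\int_0^\infty S_n(t)t^{s-1}dt=1+\sum_{k=1}^{n-1}\frac{s\,a_{n,k}}{s+k}+s\int_1^\infty S_n(t)t^{s-1}dt.\]
The last integral is entire because $V$ is bounded, which gives the continuation. Now take $s=-d$ with $d>n-1$. Then $1/(s+k)=-\int_1^\infty t^{s+k-1}dt$ for $0\leq k\leq n-1$. Hence, by Proposition~\ref{th:exact},
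\begin{equation} \label{eq:recip}
\mu_n(-d)=-d\int_1^\infty\big(S_n(t)-P_n(t)\big)t^{-d-1}dt=-\frac{d\,M_n(d)}{\xi(2)\cdots\xi(n)}.
\end{equation}
Use this with $(k,n)$ in place of $(n,d)$ to eliminate $M_k(n)$ from $P_n$. The result is (\ref{eq:poly}).

It remains to prove sharpness. Let $\sigma\in\Sigma_n$ be a cell which is not $\pm$ a basis, and let $x$ be a basis of $L$ with $\|x\|_\sigma<R$. We claim that $R^n>2/\sqrt3$. If some $n$ independent vectors of $\sigma$ generate a proper subgroup of $\bz^n$, then Hadamard's inequality gives $R^n>2$. Otherwise $\sigma$ contains a basis, and by Cramer's rule its other vectors have coordinates $0,\pm1$ in that basis. So we may assume that $\sigma$ contains $e_1,\dots,e_n$ and $w=e_1+\dots+e_j$ for some $j\geq2$. Let $Q_j$ be the upper left $j\times j$ block of $x^Tx$. The $j\times j$ matrix $B=I+ww^T$ has determinant $j+1$, and $\mathrm{tr}(Q_jB)<(j+1)R^2$. Apply the inequality of arithmetic and geometric means to the eigenvalues of $Q_jB$. Together with Hadamard's inequality it gives
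\[ 1\leq R^{2(n-j)}\det Q_j<\frac{(1+1/j)^j}{j+1}R^{2n}\leq\frac34R^{2n},\]
as claimed. Thus for $t\leq2/\sqrt3$ the only term of the sum over $\Sigma_n$ in (\ref{eq:exact}) is the one given by a basis. That term is non-zero for $t>1$, since it counts all bases sufficiently close to an orthonormal one.
\end{proof}

For $n=3$ we have $\xi(2)=\pi/6$, $\xi(3)=\zeta(3)/(2\pi)$ and $\mu_1=1$, and (\ref{eq:plane}) gives $\mu_2(-3)=-11/(8\pi)$. Therefore
\begin{equation} \label{eq:P3}
P_3(t)=1-\frac{2\pi}{3\zeta(3)}\,t+\frac{11}{12\zeta(3)}\,t^2.
\end{equation}

\subsection{The first four cells} \label{sec:four}
For an integer $d\geq1$ and $i=1,\dots,5$ put
\[ q_i(d)=\omega_d^{-3}\,\mathrm{vol}\{x\in\br^{d\times3}:\|x\|_{\sigma_i}<1\}.\]
For $d\geq3$, (\ref{eq:wallis}) gives $\omega_d^3/c_3(d)=32\pi A_d/\big(d^2(d-1)(d-2)\big)$. Since $\xi(2)\xi(3)=\zeta(3)/12$, equations (\ref{eq:volume}) and (\ref{eq:mellin}) become
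\begin{equation} \label{eq:mellin3}
\int_0^\infty N_{\sigma_i}(t)\,t^{-d-1}dt=\frac{768}{\zeta(3)\,d^2(d-1)(d-2)}\cdot\frac{\pi}{2}A_d\,q_i(d).
\end{equation}
We will write $\frac\pi2A_dq_i(d)$ as the integral of $\cos^d\theta$ against a function which does not depend on $d$. For $0<c\leq1$ and $0<y<1$ put
\[ \kappa(c,y;\theta)=\frac{c\,y\sin\theta\cos\theta}{(c^2-\cos^2\theta)\sqrt{c^2(1-y^2)-\cos^2\theta}}\]
when $\cos\theta<c\sqrt{1-y^2}$, and $\kappa=0$ otherwise.

\begin{lemma} \label{th:kernel}
For all $d\geq1$,
\[ \frac{\pi}{2A_d}\int_{\arcsin y}^{\pi/2}(c\cos\beta)^d\,d\beta=\int_0^{\pi/2}\kappa(c,y;\theta)\cos^d\theta\,d\theta.\]
\end{lemma}
\begin{proof}
By the last relation in (\ref{eq:wallis}), for $r>0$ we have
\[ \frac{\pi}{2A_d}\,r^d=d\int_0^r\frac{r\,u^{d-1}}{\sqrt{r^2-u^2}}\,du.\]
Put $r=c\cos\beta$ and integrate over $\beta$ first, using $\sin\beta$ as the variable. The left hand side of the lemma becomes
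\[ d\int_0^{c\sqrt{1-y^2}}u^{d-1}\arccos\frac{cy}{\sqrt{c^2-u^2}}\;du=\int_0^{c\sqrt{1-y^2}}\frac{c\,y\,u^{d+1}\,du}{(c^2-u^2)\sqrt{c^2(1-y^2)-u^2}}\]
where we have integrated by parts, with vanishing boundary terms. Now put $u=\cos\theta$.
\end{proof}

\begin{proposition} \label{th:four}
For $i=1,\dots,4$ and $d\geq1$,
\begin{equation} \label{eq:four}
\frac\pi2A_d\,q_i(d)=\int_0^{\pi/2}\varphi_i(\theta)\cos^d\theta\,d\theta
\end{equation}
where
\[ \varphi_1=\frac\pi2,\quad\varphi_2=\frac{3\pi}{4}\ind[\theta>\pi/6],\quad\varphi_3=J_1,\quad\varphi_4=J_{1/2}+\arctan\Big(\tan\theta\sqrt{(9-16\cos^2\theta)_+}\Big).\]
\end{proposition}
\begin{proof}
The case $i=1$ is clear since $q_1=1$. For the others, let $x_1,x_2,x_3$ be the columns of $x$. We fix $x_1$ first, as is usual for cluster integrals \cite{LBaThi}. Let $\alpha,\beta$ be independent random angles in $(0,\pi/2)$ with density $\cos^d/A_d$. The intersection of the unit balls centred at $0$ and $x_1$ is empty for $|x_1|\geq2$, and otherwise has volume
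\[ 2\omega_{d-1}\int_{|x_1|/2}^1(1-z^2)^{(d-1)/2}dz=\omega_d\Pr(2\sin\alpha>|x_1|).\]
For $\sigma_2$ the column $x_2$ must lie in this intersection. For $\sigma_3$ and $\sigma_4$ both $x_2$ and $x_3$ must. Integrating over $x_1$ gives
\[ q_2=\be\min(1,2\sin\alpha)^d,\qquad q_3=\be\min(2\sin\alpha,2\sin\beta)^d,\qquad q_4=\be\min(1,2\sin\alpha,2\sin\beta)^d.\]
Split each expectation according to which term is least, and use the symmetry between $\alpha$ and $\beta$:
\begin{align*}
A_d\,q_2&=\int_0^{\pi/6}\sin^d2\alpha\,d\alpha+\int_{\pi/6}^{\pi/2}\cos^d\alpha\,d\alpha=\frac32\int_{\pi/6}^{\pi/2}\cos^d\theta\,d\theta,\\
A_d^2\,q_3&=2\int_0^{\pi/2}\!\!\int_\alpha^{\pi/2}(\sin2\alpha\cos\beta)^d\,d\beta\,d\alpha,\\
A_d^2\,q_4&=2\int_0^{\pi/6}\!\!\int_\alpha^{\pi/2}(\sin2\alpha\cos\beta)^d\,d\beta\,d\alpha+\int_{\pi/6}^{\pi/2}\!\!\int_{\pi/6}^{\pi/2}(\cos\alpha\cos\beta)^d\,d\beta\,d\alpha.
\end{align*}
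The first line proves the case $i=2$. Multiply the other two by $\pi/(2A_d)$ and apply Lemma~\ref{th:kernel} to the inner integrals. All integrands are non-negative, so we may integrate over $\alpha$ before $\theta$. With $y=\sin\alpha$,
\[ 2\int_0^{\arcsin a}\kappa(\sin2\alpha,\sin\alpha;\theta)\,d\alpha=J_a(\theta).\]
This gives $\varphi_3$ and the first term of $\varphi_4$. With $z=\sin\alpha$, the remaining term is
\[ \int_{\pi/6}^{\pi/2}\kappa(\cos\alpha,\tfrac12;\theta)\,d\alpha=\int\frac{\sin\theta\cos\theta\;dz}{(\sin^2\theta-z^2)\sqrt{3-4\cos^2\theta-3z^2}}\]
taken over those $z>1/2$ for which the radicand is positive. There are none unless $16\cos^2\theta<9$. In that case the integrand has the antiderivative
\[ -\arctan\Big(z^{-1}\tan\theta\sqrt{3-4\cos^2\theta-3z^2}\Big),\]
which vanishes at the upper limit. Its value at $z=1/2$ gives the second term of $\varphi_4$.
\end{proof}

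The $\varphi_i$ are non-negative, so (\ref{eq:four}) shows that they are integrable on compact subsets of $[0,\pi/2)$. The function (\ref{eq:phi}) is
\begin{equation} \label{eq:comb}
\varphi=-\varphi_1+2\varphi_2+\varphi_3-3\varphi_4.
\end{equation}
Define $h(u)=0$ for $u\leq1$, and
\[ h(u)=\int_1^u\frac{(w-1)^2}{w}\,dw=\log u+\tfrac12(u-1)(u-3)\qquad\text{for }u\geq1.\]
Integration by parts gives, for real $d>2$,
\begin{equation} \label{eq:hmellin}
\int_0^\infty h(t\cos\theta)\,t^{-d-1}dt=\frac{2\cos^d\theta}{d^2(d-1)(d-2)}.
\end{equation}

\begin{lemma} \label{th:invert}
For $i=1,\dots,4$ and all $t>0$,
\[ N_{\sigma_i}(t)=\frac{384}{\zeta(3)}\int_0^{\pi/2}h(t\cos\theta)\,\varphi_i(\theta)\,d\theta.\]
Moreover $N_{\sigma_5}(t)=0$ for $t\leq\sqrt2$.
\end{lemma}
\begin{proof}
Both sides are non-negative and vanish for $t\leq1$. By (\ref{eq:mellin3}), (\ref{eq:four}) and (\ref{eq:hmellin}) they have the same finite integral against $t^{-d-1}$ for every integer $d\geq3$. If $G$ denotes either side, these integrals are the moments of the finite measure $G(1/u)u^2du$ on $[0,1]$. Such a measure is determined by its moments, so the two sides agree almost everywhere. One is monotone and the other is continuous, so they agree everywhere.

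The sum $B$ of $vv^T$ over the six pairs $\pm v$ in $\sigma_5$ has determinant 16. If $x$ is a basis of $L$ with $\|x\|_{\sigma_5}<R$, then $\mathrm{tr}(x^TxB)<6R^2$. Hence $16=\det(x^TxB)<(2R^2)^3$, that is $R^3>\sqrt2$.
\end{proof}

We can now assemble the pieces.
\begin{proof}[Proof of Theorem~\ref{th:main}]
For $t>0$ put
\begin{equation} \label{eq:T}
T(t)=P_3(t)+\frac{8}{\zeta(3)}\int_0^{\pi/4}h(t\cos\theta)\,\varphi(\theta)\,d\theta.
\end{equation}
If $t\leq\sqrt2$ then $h(t\cos\theta)=0$ for $\theta\geq\pi/4$. So Proposition~\ref{th:exact}, Lemmas~\ref{th:list} and \ref{th:invert}, and (\ref{eq:comb}) give $S_3=T$ on $(0,\sqrt2\,]$. By Gauss's theorem $S_3(t)=0$ for $t>\sqrt2$. We show that $T$ vanishes there too.

First we check that $S_3(t)=O\big((\sqrt2-t)^5\big)$ as $t$ increases to $\sqrt2$. Suppose that $\lambda_1(L)^2\geq2^{1/3}(1-\delta)$. By Mahler's compactness criterion and the uniqueness of the densest lattice, $L$ has a Gram matrix $Q$ for which the six numbers
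\[ z_v=2^{-1/3}Q(v)-1,\qquad \pm v\in\sigma_5,\]
tend to zero with $\delta$, uniformly in $L$. The determinant is a homogeneous cubic in the $1+z_v$, and it is invariant under a group which permutes them transitively. Hence $1=\det Q=1+\frac12\sum z_v+O(|z|^2)$. Since $z_v\geq-\delta$,
\[ \sum|z_v|\leq12\delta+\sum z_v=12\delta+O(|z|^2),\]
and so $|z|=O(\delta)$. The forms of determinant one make up a manifold of dimension five, on which the invariant measure has a smooth density. The probability is therefore $O(\delta^5)$, as required.

The function $h$ is twice continuously differentiable, and $h'''(u)=2/u^3$ for $u>1$. So $T$ is three times continuously differentiable, with
\[ t^3\,T'''(t)=\frac{16}{\zeta(3)}\int_0^{\pi/4}\ind[t\cos\theta>1]\,\varphi(\theta)\,d\theta.\]
By the previous paragraph, $T$ and its first three derivatives vanish at $\sqrt2$. The right hand side is constant for $t\geq\sqrt2$, so it is zero there, and hence so is $T$.

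Thus $S_3=T$ on $(0,\infty)$. Differentiating (\ref{eq:T}) and using (\ref{eq:P3}) gives (\ref{eq:density}). For $d>2$, the first equality of (\ref{eq:recip}) and (\ref{eq:hmellin}) give
\begin{equation} \label{eq:negmom}
\mu_3(-d)=-\frac{16}{\zeta(3)\,d(d-1)(d-2)}\int_0^{\pi/4}\varphi(\theta)\cos^d\theta\,d\theta.
\end{equation}
Both sides are meromorphic in $d$, so (\ref{eq:moments}) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:arith}]
The solutions of the congruence in (1) form a uniformly random sublattice of index $p$ in $\bz^3$. Goldstein and Mayer \cite{GMaEqu} proved that this sublattice, scaled to covolume one, converges in law to $\bp$.

In (2), give $\mathcal{O}_K$ the quadratic form $\sum_\iota|\iota(\alpha)|^2$. It has covolume $|\Delta_K|^{1/2}$, and the element $1$ has length 2. So the projection of $\mathcal{O}_K$ orthogonal to 1 is a lattice of rank three and covolume $|\Delta_K|^{1/2}/2$, whose shortest vector has length $r_K$. Bhargava and Harron \cite{BHaEqu} proved that its similarity class converges in law to that of a $\bp$-random lattice.

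In both cases the given ratio is the value of the continuous function $V$ on the rescaled lattice, so Theorem~\ref{th:main} applies.
\end{proof}

\section{Hard spheres} \label{sec:spheres}

Up to normalisation, $q_3$, $q_4$ and $q_5$ are the three Mayer integrals which make up the fourth virial coefficient of hard spheres in $\br^d$. The last one, known as the complete star, is the probability that three independent uniform points of the unit ball are at mutual distances less than 1. Luban and Baram \cite{LBaThi} treated $q_3$ and $q_4$ in all dimensions. The complete star is harder. After the classical cases $d\leq3$, it was evaluated for even $d\leq12$ in \cite{CMcAna} and for odd $d\leq11$ in \cite{LybFou}, and general even $d$ is treated in \cite{UrrFou}. Because the terms of (\ref{eq:exact}) must cancel beyond the densest lattice, the complete star is determined by the other four cells.

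\begin{proposition} \label{th:star}
For every integer $d\geq3$,
\begin{equation} \label{eq:star}
\int_0^{\pi/4}\varphi(\theta)\cos^d\theta\,d\theta=\frac\pi2A_d\,(-q_1+2q_2+q_3-3q_4+q_5),
\end{equation}
and consequently
\[ q_5(d)=-\frac{2}{\pi A_d}\int_{\pi/4}^{\pi/2}\varphi(\theta)\cos^d\theta\,d\theta.\]
\end{proposition}
\begin{proof}
Compute $\int_0^\infty(S_3-P_3)t^{-d-1}dt$ in two ways: from (\ref{eq:T}) and (\ref{eq:hmellin}), and from (\ref{eq:exact}) and (\ref{eq:mellin3}). This gives (\ref{eq:star}). Then eliminate $q_1,\dots,q_4$ using (\ref{eq:four}) and (\ref{eq:comb}).
\end{proof}

{\em Remark.} For $t\geq\sqrt2$ the function (\ref{eq:T}) is a linear combination of $\log t$, $1$, $t$ and $t^2$. Its vanishing gives
\[ \int\varphi\,d\theta=0,\quad\int\varphi\log\cos\theta\,d\theta=-\frac{\zeta(3)}{8},\quad\int\varphi\cos\theta\,d\theta=-\frac{\pi}{24},\quad\int\varphi\cos^2\theta\,d\theta=-\frac{11}{48},\]
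with all integrals over $(0,\pi/4)$. These allow a check on our constants. For $d=1$ the $q_i$ are $1,\frac34,\frac23,\frac7{12},\frac12$, so the right hand side of (\ref{eq:star}) is $-\pi/24$. For $d=2$ the values tabulated in \cite{CMcAna} make it $-11/48$.

\section{Formulae} \label{sec:formulae}

The table lists the five cells of Lemma~\ref{th:list}, the value of $t$ beyond which each contributes to (\ref{eq:exact}), and a lattice with that value of $V$ and that set of minimal vectors.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c|l||}
\hline\hline
{\bf cell}&$p(\sigma)$&$|\Aut\sigma|$&$t$&{\bf lattice}\\ \hline
$\sigma_1$&3&48&$1$&simple cubic\\ \hline
$\sigma_2$&4&24&$2/\sqrt3$&simple hexagonal\\ \hline
$\sigma_3$&4&48&$3\sqrt3/4$&body-centred cubic\\ \hline
$\sigma_4$&5&16&$4/3$&body-centred tetragonal\\ \hline
$\sigma_5$&6&48&$\sqrt2$&face-centred cubic\\
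\hline\hline
\end{tabular}
\end{center}

\medskip
The following expressions come from Theorems~\ref{th:main} and \ref{th:poly} by elementary integration. We write $\vartheta=\arccos(1/t)$.
\begin{itemize}
\item Dimension three, $0<t\leq1$:
\[ \zeta(3)f(t)=\frac{2\pi}{3}-\frac{11}{6}t.\]
In particular, a random lattice packs spheres more densely than $\bz^3$ with probability
\[ S_3(1)=1-\frac{8\pi-11}{12\,\zeta(3)}=0.0202\dots\]
\item Dimension three, $1\leq t\leq2/\sqrt3$:
\[ \zeta(3)f(t)=\frac{2\pi}{3}-\frac{11}{6}t+\frac{2\pi}{t}\Big((t^2+2)\vartheta-3\sqrt{t^2-1}\Big).\]
\item Dimension three, $2/\sqrt3\leq t\leq3\sqrt3/4$:
\[ \zeta(3)f(t)=-\frac{34\pi}{3}+\Big(\frac{3\sqrt3\,\pi}{2}-\frac{11}{6}\Big)t+\frac{4\pi}{t}\Big((t^2+2)\big(\tfrac\pi4-\vartheta\big)+3\sqrt{t^2-1}\Big).\]
\item The coefficients $a_{n,k}$ of $t^k$ in (\ref{eq:poly}), for $k\leq3$ and any $n>k$:
\begin{align*}
a_{n,1}&=-\frac{1}{n\,\xi(n)},\\
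a_{n,2}&=\frac{1}{n(n-1)\,\xi(n-1)\xi(n)}\int_0^{\pi/6}\cos^n\theta\,d\theta,\\
a_{n,3}&=\frac{4}{3n^2(n-1)(n-2)\,\xi(n-2)\xi(n-1)\xi(n)}\int_0^{\pi/4}\varphi(\theta)\cos^n\theta\,d\theta.
\end{align*}
\item Dimension four, $0<t\leq1$. For $d=4$ we have $q_2=1-\frac{9\sqrt3}{8\pi}$, and by \cite[Tables 2 and 3]{CMcAna}
\[ q_3=1-\frac{1024}{135\pi^2},\qquad q_4=1-\frac{3\sqrt3}{2\pi}-\frac{173}{1080\pi^2},\qquad q_5=1-\frac{9\sqrt3}{4\pi}+\frac{119}{36\pi^2}.\]
So the integral (\ref{eq:star}) equals $-4103/11520$, and
\[ S_4(t)=1-\frac{45}{2\pi^2}\,t+\frac{1}{\zeta(3)}\Big(\frac{15}{16}+\frac{135\sqrt3}{64\pi}\Big)t^2-\frac{4103}{768\,\pi^2\zeta(3)}\,t^3.\]
In particular $S_4(1)=0.0173\dots$
\end{itemize}

\end{document}
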